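\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{defi}{Definition}

\title{Selberg weights, and the record increments of $d(n!)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An integer $n$ is called a champ if $d(n!)-d((n-1)!)$ exceeds all earlier differences of this kind, where $d$ is the divisor function. Erd\H{o}s, Graham, Ivi\'c and Pomerance showed that primes and doubles of primes are champs. They conjectured that there are infinitely many other champs, and that the champs have density zero. We prove both conjectures unconditionally, with the correct orders of magnitude. The number of champs up to $x$ is $\asymp x/\log x$, and for every fixed $r$ the number $rp$ is a champ for a positive proportion of the primes $p$.
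\end{abstract}

\section{Introduction}
\subsection*{State of the art}

The following analogue of Ramanujan's highly composite numbers was introduced in 1996 by Erd\H{o}s, Graham, Ivi\'c and Pomerance \cite{EGIP}.

\begin{defi}[Champs]
Let $d(m)$ be the number of positive divisors of $m$, and put
\[ D(n):=d(n!)-d((n-1)!). \]
An integer $n\geq 2$ is a \textit{champ} if $D(n)>D(m)$ for all $1\leq m<n$.
\end{defi}

It is proved in \cite{EGIP} that $p$ and $2p$ are champs for every prime $p$. There are other champs, the first being $8$. We study two conjectures made in that paper.

\begin{conj}\label{many}
There are infinitely many champs that are neither primes nor doubles of primes.
\end{conj}

\begin{conj}\label{few}
The set of champs has asymptotic density zero.
\end{conj}

In \cite{EGIP}, Conjecture \ref{many} is deduced from the prime $k$-tuples conjecture, and Conjecture \ref{few} from the Riemann hypothesis. Later work on $d(n!)$ includes the asymptotic expansions of De Koninck and Verreault \cite{DKV} and Freiberg's results \cite{Freiberg} on the least $K$ with $d((n+K)!)\geq 2d(n!)$. We know of no further progress on the two conjectures. The table below describes the situation.

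\begin{center}
Table A. Counting champs up to $x$.\\[1.2ex]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|}\hline
 & all champs & champs other than $p$, $2p$\\ \hline
\cite{EGIP}, unconditionally & $\gg x/\log x$ & numerical examples\\
\cite{EGIP}, conditionally & $o(x)$, on RH & $\to\infty$, on prime $k$-tuples\\
\textbf{This work}, unconditionally & $\asymp x/\log x$ & $\asymp x/\log x$\\ \hline
\end{tabular}
\end{center}

\subsection*{Notation}

Throughout, $p$ is a prime and $x$ is a large integer. Implied constants are absolute unless a dependence is indicated. We also use the following conventions:
\begin{itemize}
\item $\mu$ and $\varphi$ are the functions of M\"obius and Euler, $\pi$ is the prime counting function, and $\omega(n)$ is the number of distinct prime factors of $n$;
\item for $n\geq 2$, $P(n)$ is the largest prime factor of $n$, and $\kappa(n):=n/P(n)$ is the \textit{cofactor} of $n$;
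\item $\mathcal{C}(x)$ is the number of champs $n\leq x$, and $\mathcal{C}_r(x)$ is the number of those with $\kappa(n)=r$;
\item $\log_2$ is the logarithm to base $2$, and $e(t):=\exp(2\pi i t)$;
\item a finite set of integers is \textit{admissible} if it misses a residue class modulo every prime;
\item $\sum^*_{\ell \bmod q}$ is a sum over reduced residue classes, and $*$ between two functions is Dirichlet convolution.
\end{itemize}

\subsection*{The general set-up}

For $n\geq 2$ put
\[ a(n):=\frac{D(n)}{d((n-1)!)}=\frac{d(n!)}{d((n-1)!)}-1. \]
Then $a(n)>0$, and $a(p)=1$. The only result that we need from \cite{EGIP} is the estimate
\begin{equation}\label{EG}
a(n)=\frac{1}{\kappa(n)}+O\left(n^{-1/2}\right).
\end{equation}
In particular $a(n)\ll 1$.

Whether $n$ is a champ depends on all the integers before it. This dependence can be stored in the single quantity
\[ X(n):=\frac{d(n!)}{\max_{m\leq n}D(m)}\qquad (n\geq 2). \]
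We have $X(n)\geq 1$ and $X(2)=2$.

\begin{lemma}\label{recursion}
An integer $n\geq 3$ is a champ if and only if $a(n)X(n-1)>1$. Moreover,
\begin{equation}\label{rec}
X(n)=\min\left( (1+a(n))X(n-1),\; 1+\frac{1}{a(n)}\right),
\end{equation}
and $X(n)=1+1/a(n)$ when $n$ is a champ. Finally, for every prime $p\leq n$,
\begin{equation}\label{gap}
X(n)\leq 2+n-p.
\end{equation}
\end{lemma}

\begin{proof}
Dividing $D(n)$ and $\max_{m<n}D(m)$ by $d((n-1)!)$ gives $a(n)$ and $1/X(n-1)$, respectively. This proves the first claim. It also shows that
\[ X(n)=(1+a(n))\min\left(X(n-1),\frac1{a(n)}\right), \]
which gives (\ref{rec}) and the value at a champ. The same formula implies $X(n)\leq X(n-1)+1$. Since $X(p)\leq 2$, we obtain (\ref{gap}).
\end{proof}

So $X$ can fall abruptly, but it can only rise slowly. Both of our results rest on this fact. Its first consequence is a way of producing champs from clusters of primes.

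\begin{lemma}\label{criterion}
Fix $r\geq 1$ and put $m:=2r^2+1$. Let $p_1<\dots<p_m$ be primes, with $p_1$ sufficiently large in terms of $r$. If $\kappa(u)\geq r$ for every integer $u\in[rp_1,rp_m]$, then $rp_m$ is a champ.
\end{lemma}

\begin{proof}
We have $\kappa(rp_i)=r$. Hence (\ref{EG}) gives
\[ 1+\frac1{a(u)}\geq r+\frac12\quad (rp_1\leq u\leq rp_m),\qquad
a(rp_i)\geq\frac1{r+1/4}\geq\frac1{2r}. \]
By (\ref{rec}), in this range $X(u)\geq\min\big((1+a(u))X(u-1),\,r+\frac12\big)$. Starting from $X(rp_1-1)\geq 1$, we find by induction that
\[ X(rp_m-1)\geq\min\left(\Big(1+\frac1{2r}\Big)^{m-1},\;r+\frac12\right)=r+\frac12, \]
where the last step uses Bernoulli's inequality. Therefore $a(rp_m)X(rp_m-1)>1$.
\end{proof}

We can now state the result announced in Table A.

\begin{thm}[Main Theorem]\label{MAIN}
The following hold for all sufficiently large $x$.
\begin{enumerate}
\item We have $\mathcal{C}(x)\asymp x/\log x$.
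\item For every fixed $r\geq 1$ we have $\mathcal{C}_r(x)\asymp_r x/\log x$.
\end{enumerate}
In particular, Conjectures \ref{many} and \ref{few} are true.
\end{thm}

\begin{remark}
Let $\delta_r:=\liminf_{x\to\infty}\mathcal{C}_r(x)/\pi(x/r)$ be the lower density, within the primes, of those $p$ for which $rp$ is a champ. By Theorem \ref{MAIN} and Fatou's lemma,
\[ \delta_r>0\quad\text{for every } r,\qquad\text{but}\qquad \sum_{r\geq 1}\frac{\delta_r}{r}<\infty. \]
We do not obtain an asymptotic formula for $\mathcal{C}(x)$.
\end{remark}

\subsection*{Preparing the sieve}

We first describe the upper bound informally. For each $j$ in the relevant range, the integers $n\asymp x$ with $\kappa(n)\asymp 2^j$ have density about $1/\log x$. There are about $\log x$ values of $j$, so simply adding these densities gives nothing. However, Lemma \ref{recursion} shows that a champ with $\kappa(n)\asymp 2^j$ has $X(n)\asymp 2^j$. The sets $\{n: X(n)\asymp 2^j\}$ have bounded overlap, and since $X$ rises slowly, they essentially consist of few intervals. It therefore suffices to majorize the integers with $\kappa(n)\asymp 2^j$ by a weight of mean $O(1/\log x)$ that is evenly distributed over most short intervals. We do not need to know that such intervals contain primes.

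Fix a smooth function $f\colon\mathbf{R}\to\mathbf{R}$ supported on $[-1,1]$ with $f(0)=1$. Put $R:=x^{1/20}$ and consider the smoothed Selberg weight
\[ \nu(n):=\Bigg(\sum_{u\mid n}\mu(u)f\Big(\frac{\log u}{\log R}\Big)\Bigg)^2, \]
as in \cite{Polymath}. Let $J:=\lfloor\log_2 x^{1/5}\rfloor$. For $0\leq j\leq J$ define
\[ F_j(n):=\sum_{\substack{2^j\leq r<2^{j+1}\\ r\mid n}}\nu(n/r)\geq 0. \]
Since $\nu(p)=1$ for $p>R$, we have
\begin{equation}\label{majorant}
F_j(n)\geq 1\qquad\text{whenever } n>x \text{ and } 2^j\leq\kappa(n)<2^{j+1}.
\end{equation}

To localize $X$, let $g\colon\mathbf{R}\to[0,1]$ be the continuous function that equals $1$ on $[-1,2]$, vanishes outside $(-2,3)$, and is linear on the two remaining intervals. Put
\[ g_j(n):=g\big(\log_2X(n)-j\big). \]
The function $g$ is $1$-Lipschitz, and for every $n\geq 2$,
\begin{equation}\label{overlap}
\sum_{j}g_j(n)\leq 5.
\end{equation}

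\subsection*{Results on the distribution of primes}

We quote two theorems. The first is a standard consequence of Huxley's zero-density estimate \cite{Huxley}; see \cite[Lemma 5]{SV}. It is used only for champs with very large cofactors.

\begin{thm}\label{huxley}
Fix $\epsilon>0$. If $x^{1/6+\epsilon}\leq h\leq x/2$, then for all but $O_\epsilon(x/\log^2x)$ integers $n\in(x,2x]$ the interval $[n-h,n]$ contains a prime.
\end{thm}

The second lists the properties of the multidimensional Selberg weights of Maynard and Tao that we need.

\begin{thm}[Maynard]\label{maynard}
There are absolute constants $k_0,c_0>0$ with the following property. Fix integers $k\geq k_0$ and $M\geq 1$, and fix $\rho\in(0,1/30]$. Let $x$ be sufficiently large. For every admissible set $\{h_1,\dots,h_k\}\subset[1,\log x]$ there are weights $W(n)\geq 0$, supported on $x\leq n<2x$, such that with $S:=\sum_nW(n)$ the following hold.
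\begin{enumerate}
\item[(a)] $S\gg_k x(\log x)^k$, and $W(n)\ll_k(\log x)^{2k}\prod_{i=1}^k4^{\omega(n+h_i)}$.
\item[(b)] $\sum_nW(n)\,\#\{i: n+h_i\text{ is prime}\}\geq c_0(\log k)S$.
\item[(c)] The $n$ for which some $n+h_i$ has a prime factor below $x^\rho$ have total weight $O_k(\rho^2S)$.
\item[(d)] Let $1\leq A,B\leq x$ be integers with $\Delta:=A\prod_{i=1}^k|Ah_i-B|\neq 0$. The $n$ for which every prime factor of $An+B$ below $x^\rho$ divides $M$ have total weight
\[ \ll_{k,M}\frac1\rho\cdot\frac{\Delta}{\varphi(\Delta)}\cdot\frac{S}{\log x}. \]
\end{enumerate}
\end{thm}

This is a special case of \cite[Proposition 6.1]{Maynard}. In the notation of that paper, take $\mathcal{A}=\mathbf{N}$, let $\mathcal{P}$ be the set of all primes, and put $B=1$, $\alpha=1$, $\theta=1/3$, $R=x^{1/9}$, $\xi=\rho/2$ and $D=M$. Hypothesis 1 there follows from the Bombieri--Vinogradov theorem, with absolute implied constants once $x$ is large in terms of $k$.

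\section{Outline of the key ingredients}

The upper bound needs two propositions. The first says that the cutoffs $g_j$ seldom change.

\begin{prop}[Variation of the cutoffs]\label{variation}
For $0\leq j\leq J$ we have
\[ \sum_{3\leq n\leq 3x}|g_j(n)-g_j(n-1)|\ll 2^{-j/2}\frac{x}{\log x}. \]
\end{prop}

The second says that $F_j$ is close to its mean on most short intervals. The idea of bounding the variance of sieve weights in intervals of nearly logarithmic length goes back to Friedlander \cite{Friedlander}. We need an estimate in which the extra summation over $r$ costs only a power of $j+1$, and no power of $\log x$ is lost when $j$ is small.

\begin{prop}[The majorant in short intervals]\label{variance}
For $0\leq j\leq J$ there is a real number $\mathfrak{m}_j\ll 1/\log x$ such that, for every integer $H\geq 1$,
\[ \sum_{n\leq 2x}\Bigg|\frac1H\sum_{0\leq h<H}F_j(n+h)-\mathfrak{m}_j\Bigg|^2\ll\frac{(j+1)^3\,x}{H\log x}. \]
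\end{prop}

The last proposition supplies the configurations required in Lemma \ref{criterion}.

\begin{prop}[Clusters avoiding small cofactors]\label{clusters}
Fix integers $r,m\geq 1$. There is $\eta\in(0,1)$, depending only on $r$ and $m$, such that the following holds with $y:=\lfloor\eta\log x\rfloor$. For $\gg_{r,m}x$ integers $n\in[x,2x)$, the interval $(n,n+y]$ contains at least $m$ primes, and $\kappa(u)\geq r$ for every integer $u\in(rn,rn+ry]$.
\end{prop}

\section*{Lemmata}

\begin{lemma}\label{roots}
We have $\sum_{2\leq n\leq x}a(n)^{1/2}\ll x/\log x$.
\end{lemma}

\begin{proof}
By (\ref{EG}), $a(n)^{1/2}\ll\kappa(n)^{-1/2}+n^{-1/4}$. The terms $n^{-1/4}$, and the integers with $\kappa(n)>x^{1/2}$, contribute $O(x^{3/4})$. The rest is
\[ \ll\sum_{r\leq x^{1/2}}r^{-1/2}\pi(x/r)\ll\frac{x}{\log x}\sum_{r\geq 1}r^{-3/2}. \qedhere \]
\end{proof}

Next we bound the Fourier coefficients of $\nu$. Expanding the square gives $\nu(n)=\sum_{t\mid n}\beta_t$, where
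\[ \beta_t:=\sum_{\operatorname{lcm}(u,v)=t}\mu(u)\mu(v)f\Big(\frac{\log u}{\log R}\Big)f\Big(\frac{\log v}{\log R}\Big). \]
These coefficients are supported on square-free $t\leq R^2$ with no prime factor above $R$. Put
\[ w(q):=\sum_{t:\ q\mid t}\frac{\beta_t}{t}. \]
For $T\geq 1$ let
\[ \varepsilon_T(p):=\min\Big(1,\frac{T\log p}{\log R}\Big)+\frac1p. \]
Splitting the primes at $R^{1/T}$ and using Mertens' estimates, we get
\begin{equation}\label{mertens}
\sum_{p\leq R}\frac{\varepsilon_T(p)}{p}\ll 1+\log T.
\end{equation}
Let $C$ be a sufficiently large absolute constant. Let $\gamma_T$ be the multiplicative function supported on square-free integers, with $\gamma_T(p)=1+C\varepsilon_T(p)$ for $p\leq R$ and $\gamma_T(p)=0$ for $p>R$.

\begin{lemma}\label{fourier}
There is a positive measure $\sigma$ on $[1,\infty)$, depending only on $f$ and having finite moments of every order, such that for all $q\geq 1$,
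\[ q\,|w(q)|\ll\frac1{\log R}\int\gamma_T(q)\,d\sigma(T). \]
\end{lemma}

\begin{proof}
We use the Fourier-analytic method of \cite[Lemma 4.1]{Polymath}. We may assume that $q$ is square-free with no prime factor above $R$, since otherwise $w(q)=0$. Write $\exp(t)f(t)=\int_{\mathbf{R}}\psi(\xi)\exp(-i\xi t)\,d\xi$, where $\psi$ decays faster than any power. Then
\[ f\Big(\frac{\log u}{\log R}\Big)=\int_{\mathbf{R}}\psi(\xi)\,u^{-(1+i\xi)/\log R}\,d\xi. \]
For real $\xi_1,\xi_2$ put
\[ s_1:=\frac{1+i\xi_1}{\log R},\qquad s_2:=\frac{1+i\xi_2}{\log R},\qquad T:=1+|\xi_1|+|\xi_2|, \]
and
\[ z_p:=p^{-s_1}+p^{-s_2}-p^{-s_1-s_2}=1-(1-p^{-s_1})(1-p^{-s_2}). \]
The sum over $u,v$ converges absolutely and factors over the primes, so
\begin{equation}\label{euler}
w(q)=\iint\psi(\xi_1)\psi(\xi_2)\prod_{p\mid q}\Big(-\frac{z_p}{p}\Big)\prod_{p\nmid q}\Big(1-\frac{z_p}{p}\Big)\,d\xi_1\,d\xi_2.
\end{equation}
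Let
\[ E_p:=\frac{(1-p^{-1-s_1})(1-p^{-1-s_2})}{1-p^{-1-s_1-s_2}}. \]
We have $|E_p|^{-1}\leq 1+O(1/p)$ and $1-z_p/p=E_p\,(1+O(p^{-2}))$. Hence
\begin{equation}\label{zeta}
\prod_{p\nmid q}\Big|1-\frac{z_p}{p}\Big|\ll\left|\frac{\zeta(1+s_1+s_2)}{\zeta(1+s_1)\zeta(1+s_2)}\right|\prod_{p\mid q}|E_p|^{-1}.
\end{equation}
The numerator is $O(\log R)$. For $s\in\{s_1,s_2\}$ we claim that $1/\zeta(1+s)\ll T^2/\log R$. If $|s|$ is below a small absolute constant, this follows from the pole of $\zeta$ at $1$, because $|s|\leq T/\log R$. Otherwise $T\gg\log R$, and the trivial bound $|1/\zeta(1+s)|\leq\zeta(1+1/\log R)\ll\log R$ is enough. So the quotient of zeta values in (\ref{zeta}) is $O(T^4/\log R)$.

Finally, $|1-p^{-s}|\leq\min(2,|s|\log p)$, so $|z_p|\leq 1+4\varepsilon_T(p)$. It follows that $|z_p|\,|E_p|^{-1}\leq\gamma_T(p)$ for $p\leq R$. We insert these bounds into (\ref{euler}) and take for $\sigma$ the image of the measure $T^4|\psi(\xi_1)\psi(\xi_2)|\,d\xi_1\,d\xi_2$ under the map $(\xi_1,\xi_2)\mapsto T$.
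\end{proof}

\section{Proof of Propositions \ref{variation}, \ref{variance} and \ref{clusters}}

\subsection*{Proposition \ref{variation}}

\begin{proof}
Put $Y(n):=\max(\log_2X(n),\,j-2)$. Since $g$ vanishes on $(-\infty,-2]$, we have $g_j(n)=g(Y(n)-j)$. It therefore suffices to bound the total variation of $Y$ on $[2,3x]$. Let
\[ U:=\sum_{3\leq n\leq 3x}\max\big(Y(n)-Y(n-1),\,0\big). \]
From $X(2)=2$ and $X(3x)\geq 1$ we get $Y(3x)\geq Y(2)-1$. So the total variation is at most $2U+1$.

Suppose that $Y(n)>Y(n-1)$. Then $X(n)>2^{j-2}$, and (\ref{rec}) gives $1+1/a(n)>2^{j-2}$. As $a(n)\ll 1$, this implies $a(n)\ll 2^{-j}$. Using (\ref{rec}) again,
\[ Y(n)-Y(n-1)\leq\log_2\frac{X(n)}{X(n-1)}\leq\log_2(1+a(n))\ll 2^{-j/2}a(n)^{1/2}. \]
By Lemma \ref{roots}, $U\ll 2^{-j/2}x/\log x$. This bound also absorbs the additional $1$, because $2^j\leq x^{1/5}$.
\end{proof}

\subsection*{Proposition \ref{variance}}

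\begin{proof}
We expand the majorant in additive characters, as Ramar\'e and Ruzsa \cite{RR} do for the Selberg sieve. In this proof $r$ runs over $[2^j,2^{j+1})$. We have $F_j(n)=\sum_{r,t}\beta_t\mathbf{1}_{rt\mid n}$ and
\[ \mathbf{1}_{rt\mid n}=\frac1{rt}\sum_{q\mid rt}\ \sideset{}{^*}\sum_{\ell\bmod q}e(\ell n/q). \]
The condition $q\mid rt$ is equivalent to $q/\gcd(q,r)$ dividing $t$. Therefore
\begin{equation}\label{expansion}
F_j(n)=\sum_{q\leq Q}w_j(q)\sideset{}{^*}\sum_{\ell\bmod q}e(\ell n/q),\qquad
w_j(q):=\sum_r\frac1r\,w\Big(\frac{q}{\gcd(q,r)}\Big),
\end{equation}
where $Q:=2^{j+1}R^2\leq 2x^{3/10}$. We take $\mathfrak{m}_j:=w_j(1)$. By Lemma \ref{fourier},
\[ |\mathfrak{m}_j|\leq|w(1)|\ll 1/\log x. \]

Put $K(\alpha):=H^{-1}\sum_{0\leq h<H}e(h\alpha)$. Averaging over $h$ multiplies the term $e(\ell n/q)$ in (\ref{expansion}) by $K(\ell/q)$. If $b$ is the least non-negative residue of $H$ modulo $q$, orthogonality gives
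\[ \sum_{\ell=1}^{q-1}|K(\ell/q)|^2=\frac{b(q-b)}{H^2}\leq\frac qH. \]
By the dual form of the large sieve inequality \cite[Chapter 7]{IK}, the sum in the proposition is at most
\[ (2x+Q^2)\sum_{2\leq q\leq Q}|w_j(q)|^2\sideset{}{^*}\sum_{\ell\bmod q}|K(\ell/q)|^2\ll\frac xH\sum_{q}q\,|w_j(q)|^2. \]
It remains to show that
\begin{equation}\label{energy}
\sum_qq\,|w_j(q)|^2\ll\frac{(j+1)^3}{\log R}.
\end{equation}

We group the $r$ according to $v=\gcd(q,r)$. We have $v<2^{j+1}$, and the sum of $1/r$ over the multiples of $v$ in $[2^j,2^{j+1})$ is at most $2/v$. Let $\chi_j$ be the indicator function of the integers with no prime factor above $2^{j+1}$. Lemma \ref{fourier} gives
\[ q\,|w_j(q)|\leq 2\sum_{v\mid q}\chi_j(v)\,\frac qv\,\Big|w\Big(\frac qv\Big)\Big|\ll\frac1{\log R}\int(\chi_j*\gamma_T)(q)\,d\sigma(T). \]
By Minkowski's inequality,
\begin{equation}\label{minkowski}
\Bigg(\sum_qq\,|w_j(q)|^2\Bigg)^{1/2}\ll\frac1{\log R}\int\Bigg(\sum_q\frac{(\chi_j*\gamma_T)(q)^2}{q}\Bigg)^{1/2}d\sigma(T).
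\end{equation}
The inner sum equals
\[ \prod_{p\leq 2^{j+1}}\Big(1+\frac{(1+\gamma_T(p))^2}{p-1}\Big)\prod_{p>2^{j+1}}\Big(1+\frac{\gamma_T(p)^2}{p}\Big). \]
Its logarithm is at most
\[ \sum_{p\leq R}\frac1p+3\sum_{p\leq 2^{j+1}}\frac1p+O\Bigg(1+\sum_{p\leq R}\frac{\varepsilon_T(p)}p\Bigg). \]
By (\ref{mertens}), the inner sum is therefore $\ll T^{O(1)}(j+1)^3\log R$. Since all moments of $\sigma$ are finite, (\ref{minkowski}) gives (\ref{energy}).
\end{proof}

\subsection*{Proposition \ref{clusters}}

\begin{proof}
To obtain a positive proportion we average over admissible sets, following Maynard's proof of \cite[Theorem 3.3]{Maynard}; see also \cite{GPY}. We add a condition on the dilated interval.

Fix $k\geq k_0$ with $c_0\log k\geq m+1$, and put $M:=r!$. The constants $\rho$ and $\eta$ will be chosen below, in this order. Call an integer \textit{rough} if it has no prime factor below $x^\rho$. Let $\mathcal{H}=\{h_1,\dots,h_k\}\subset[1,y]$ be admissible. We say that $n\in[x,2x)$ is \textit{good for} $\mathcal{H}$ if:
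\begin{enumerate}
\item[(i)] at least $m$ of the numbers $n+h_i$ are prime;
\item[(ii)] for $1\leq B\leq y$, the number $n+B$ is rough if and only if $B\in\mathcal{H}$;
\item[(iii)] for $1\leq B\leq ry$ with $B\notin\{rh_1,\dots,rh_k\}$, the number $rn+B$ has a prime factor in $(r,x^\rho)$.
\end{enumerate}

Let $W$ be the weights of Theorem \ref{maynard}, and let $A\in\{1,r\}$. For $1\leq B\leq Ay$ with $\Delta\neq 0$, the inequality of arithmetic and geometric means gives
\[ \frac{\Delta}{\varphi(\Delta)}\leq\frac{A}{\varphi(A)}\cdot\frac1k\sum_{i=1}^k\left(\frac{|Ah_i-B|}{\varphi(|Ah_i-B|)}\right)^k. \]
Since $\sum_{t\leq z}(t/\varphi(t))^k\ll_kz$, the sum of $\Delta/\varphi(\Delta)$ over these $B$ is $O_{k,r}(y)$. By (c) and (d), the $n$ violating (ii) or (iii) have total weight
\[ \ll_{k,r}\Big(\rho^2+\frac\eta\rho\Big)S. \]
We choose $\rho$, and then $\eta$, so that this weight is at most $S/k$. From now on implied constants may depend on $r$ and $m$.

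By (b),
\[ \sum_nW(n)\big(\#\{i:n+h_i\text{ is prime}\}-(m-1)\big)\geq 2S. \]
The expression in parentheses is at most $k$, and it is not positive when (i) fails. The $n$ violating (ii) or (iii) contribute at most $S$. Hence the good $n$ have total weight at least $S/k$. If $n$ is good, then every $n+h_i$ is rough, so $\omega(n+h_i)\leq 2/\rho$ and $W(n)\ll(\log x)^{2k}$. By (a), there are $\gg x/(\log x)^k$ integers that are good for $\mathcal{H}$.

By (ii), no $n$ is good for two different sets. Every $k$-element set of multiples of $k!$ is admissible, so there are $\gg(\log x)^k$ choices of $\mathcal{H}$. Thus $\gg x$ integers $n$ are good for some $\mathcal{H}$.

Take such an $n$, and let $u=rn+B$ with $1\leq B\leq ry$. If $B=rh_i$, then $u=r(n+h_i)$, so $P(u)\leq n+h_i$ and $\kappa(u)\geq r$. Otherwise $u$ has a prime factor $p\in(r,x^\rho)$. If $p\neq P(u)$, then $\kappa(u)\geq p>r$. If $p=P(u)$, then $\kappa(u)>x^{1-\rho}>r$.
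\end{proof}

\section{Proof of Theorem \ref{MAIN}}

\subsection*{The upper bounds}

Trivially $\mathcal{C}_r(x)\leq\pi(x/r)$. To bound $\mathcal{C}(x)$, it suffices by dyadic summation to show that $(x,2x]$ contains $O(x/\log x)$ champs.

First let $n\in(x,2x]$ be a champ with $\kappa(n)>x^{1/5}$. By (\ref{EG}), $a(n)\leq 2x^{-1/5}$, so Lemma \ref{recursion} gives $X(n)\geq x^{1/5}/2$. By (\ref{gap}), the interval $[n-x^{1/5}/3,\,n]$ contains no prime. Theorem \ref{huxley} shows that there are $O(x/\log^2x)$ such $n$.

For $0\leq j\leq J$, let $N_j$ be the number of champs $n\in(x,2x]$ with $2^j\leq\kappa(n)<2^{j+1}$. These counts include all the remaining champs. For a champ counted by $N_j$, Lemma \ref{recursion} and (\ref{EG}) give
\[ X(n)=1+\frac1{a(n)}=1+\big(1+O(x^{-3/10})\big)\kappa(n)\in[2^{j-1},2^{j+2}], \]
so $g_j(n)=1$. Together with (\ref{majorant}), this yields
\[ N_j\leq\sum_{x<n\leq 2x}g_j(n)F_j(n). \]

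Put $H:=\lceil 2^{j/4}\log x\rceil$, which is less than $x$, and define
\[ \overline{F}_j(n):=\frac1H\sum_{0\leq h<H}F_j(n+h),\qquad g_j^+(n):=\max_{0\leq h<H}g_j(n+h)\in[0,1]. \]
Every integer in $(x,2x]$ has exactly $H$ representations as $n+h$ with $2\leq n\leq 2x$ and $0\leq h<H$. Since $F_j\geq 0$, it follows that
\begin{equation}\label{smoothing}
N_j\leq\sum_{2\leq n\leq 2x}g_j^+(n)\overline{F}_j(n)\leq|\mathfrak{m}_j|\sum_{2\leq n\leq 2x}g_j^+(n)+\sum_{n\leq 2x}\big|\overline{F}_j(n)-\mathfrak{m}_j\big|.
\end{equation}
For the first sum we use
\[ g_j^+(n)\leq g_j(n)+\sum_{0<h<H}|g_j(n+h)-g_j(n+h-1)|. \]
By Proposition \ref{variation},
\[ \sum_{2\leq n\leq 2x}g_j^+(n)\leq\sum_{2\leq n\leq 2x}g_j(n)+O\big(2^{-j/4}x\big). \]
By the Cauchy--Schwarz inequality and Proposition \ref{variance}, the last sum in (\ref{smoothing}) is
\[ \ll x\left(\frac{(j+1)^3}{H\log x}\right)^{1/2}\ll(j+1)^{3/2}\,2^{-j/8}\frac{x}{\log x}. \]
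As $\mathfrak{m}_j\ll 1/\log x$, we arrive at
\[ N_j\ll\frac1{\log x}\sum_{2\leq n\leq 2x}g_j(n)+(j+1)^{3/2}\,2^{-j/8}\frac{x}{\log x}. \]
Summing over $j$ and using (\ref{overlap}), we get $\sum_{j\leq J}N_j\ll x/\log x$.

\subsection*{The lower bounds}

Fix $r$ and apply Proposition \ref{clusters} with $m=2r^2+1$. For each of the $\gg_r x$ integers $n$ that it provides, choose primes $p_1<\dots<p_m$ in $(n,n+y]$. Then $[rp_1,rp_m]\subset(rn,rn+ry]$, so $rp_m$ is a champ by Lemma \ref{criterion}. Its cofactor is $r$, and $rp_m\leq 3rx$. A given prime lies in $(n,n+y]$ for at most $y\leq\log x$ values of $n$. Hence
\[ \mathcal{C}_r(3rx)\gg_r\frac{x}{\log x} \]
for all large $x$. Since $\mathcal{C}_r$ is non-decreasing, we obtain $\mathcal{C}_r(x)\gg_r x/\log x$. The case $r=1$ gives the lower bound for $\mathcal{C}(x)$.

Finally, Conjecture \ref{few} follows from the upper bound for $\mathcal{C}(x)$. Conjecture \ref{many} follows from the case $r=3$, because $\kappa(p)=1$ and $\kappa(2p)=2$. \qed

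\end{document}
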